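\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{klein}{Klein's theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\expect}{\mathbf{E}}
\DeclareMathOperator{\prob}{\mathbf{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Lim}{Lim}

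\title[A short proof of quantum ergodicity for the Anderson model]{A short proof of quantum ergodicity for the Anderson model on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anantharaman and Sabri showed that, at weak disorder, most eigenfunctions of the Anderson model on a large regular expander with few short cycles are equidistributed, and they identified the eigenfunction correlations. They deduced this from a long general theorem and from inverse moment bounds on Green functions. We give a short direct proof which uses neither. Its main step is a sum-of-squares identity at a single vertex, followed by the Poincar\'e inequality on the graph. The only spectral input is absolute continuity on the infinite tree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and discussion}
The Anderson model on a graph is the sum of the adjacency operator and a potential whose values are independent and identically distributed (i.i.d.). On a regular tree, and for weak disorder, Klein \cite{Klein} proved that it has intervals of purely absolutely continuous (AC) spectrum. See \cite{FHS} for a geometric proof and \cite{AW} for AC spectrum at other energies.

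One expects this to be visible in the eigenfunctions of finite graphs which locally resemble the tree. \emph{Quantum ergodicity} is the statement that most of these eigenfunctions give a test function its average value. For regular expanders without potential, it is due to Anantharaman and Le Masson \cite{ALM}. The shorter proofs in \cite{A,BLL} exploit the homogeneity of the operator, which a potential destroys. Bordenave, Letrouit and Sabri \cite{BLS} recently developed an approach through traces of resolvents, for graphs whose limit operator is invariant under a group. Other notions of delocalization for the Anderson model on random regular graphs are studied in \cite{Gei,LL}.

Quantum ergodicity for the Anderson model was proved by Anantharaman and Sabri \cite{AS}. They check the hypotheses of their general theorem \cite{AS2}, whose proof is outlined in \cite{AS3}. To our knowledge, this has remained the only route to the result. It transforms the eigenfunctions into functions on directed edges, bounds a non-backtracking quantum variance, proves contraction estimates for energy-dependent transfer operators, and then returns to the original eigenfunctions. It also needs all inverse moments of the imaginary parts of certain Green functions, which come from \cite{AW2}.

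The proof below dispenses with these steps and uses no result of \cite{AS,AS2,AW2}. Several of its ingredients do have earlier sources. The weights in \eqref{e:mean} and \eqref{e:J} are essentially the transition probabilities and the stationary measure of the Markov chain in \cite{AS2}. In place of mixing estimates for this chain, we adapt the classical argument that a bounded harmonic function of a stationary chain is constant along trajectories. Bounding the quantum variance by a trace with two resolvents is close in spirit to \cite{BLS}. Proposition~\ref{p:local} and Lemma~\ref{l:average} are variants of \cite[Proposition~2.1 and Lemma~2.3]{AS}, and the zero-one law in Proposition~\ref{p:boundary} is well known, see \cite{AW}. We include proofs of all of these.

\subsection{Main results}
Fix $q\ge2$. Let $\T$ be the $(q+1)$-regular tree, $o$ one of its vertices, and $B_r$ the ball of radius $r$ around $o$. Let $G_N$ be deterministic $(q+1)$-regular graphs whose vertex sets $V_N$ have $N$ elements, and let $\nu$ be a probability measure on $\R$. Adjacency operators are denoted by $\cA$. Throughout the paper we assume the following.

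\medskip

\textbf{(POT)} The support of $\nu$ lies in a bounded interval $[-A,A]$.

\medskip

\textbf{(EXP)} For some $\beta>0$ and all $N$, the second largest eigenvalue of $(q+1)^{-1}\cA_{G_N}$, counted with multiplicity, is at most $1-\beta$.

\medskip

\textbf{(BST)} For each $r$, only $o(N)$ vertices $x\in V_N$ have $\rho(x)<r$. Here $\rho(x)$ is the largest radius for which the ball around $x$ is a tree.

\medskip

Give the compact space $\Omega=[-A,A]^{\T}$ the measure $\prob=\nu^{\otimes\T}$, with expectation $\expect$. Let $\omega_N\in[-A,A]^{V_N}$ have law $\nu^{\otimes V_N}$. The joint law $\cP$ of the sequence $(\omega_N)$ is arbitrary. For $\eps\in\R$ and $\gamma=\lambda+i\eta$ with $\eta>0$, the operators and their resolvents are
\[
\cH=\cA_\T+\eps\,\omega,\quad \cG^\gamma=(\cH-\gamma)^{-1},\qquad
H_N=\cA_{G_N}+\eps\,\omega_N,\quad g^\gamma_N=(H_N-\gamma)^{-1}.
\]
We write $(\psi_j)_{j=1}^N$ for an arbitrary orthonormal eigenbasis of $H_N$ and $\lambda_j$ for the eigenvalues. An \emph{observable} is a sequence of kernels $K_N:V_N\times V_N\to\C$ such that $|K_N(x,y)|\le1$, and $K_N(x,y)=0$ when $d(x,y)>R$, for some fixed $R$.

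The next two statements are Theorems 1.1 and 1.2 of \cite{AS}.

\begin{thm}\label{t:1}
For every $\lambda_0\in(0,2\sqrt q)$ there is $\eps(\lambda_0)>0$ with the following property. If $|\eps|<\eps(\lambda_0)$, and the functions $a_N:V_N\to\C$ are bounded by $1$ and do not depend on $(\omega_N)$, then $\cP$-almost surely
\[
\lim_{N\to\infty}\frac1N\sum_{\lambda_j\in(-\lambda_0,\lambda_0)}\Big|\langle\psi_j,a_N\psi_j\rangle-\frac1N\sum_{x\in V_N}a_N(x)\Big|=0 .
\]
\end{thm}

\begin{thm}\label{t:2}
Let $\lambda_0$ and $\eps$ be as above, and let $(K_N)$ be an observable which does not depend on $(\omega_N)$. Set
\[
\langle K_N\rangle_\lambda^\eta=\frac1N\sum_{x,y\in V_N}K_N(x,y)\,\frac{\expect[\Im\cG^{\lambda+i\eta}(\tilde x,\tilde y)]}{\expect[\Im\cG^{\lambda+i\eta}(o,o)]},
\]
where $\tilde x,\tilde y\in\T$ are any two vertices at distance $d(x,y)$. Then $\cP$-almost surely
\[
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\frac1N\sum_{\lambda_j\in(-\lambda_0,\lambda_0)}\big|\langle\psi_j,K_N\psi_j\rangle-\langle K_N\rangle_{\lambda_j}^\eta\big|=0 .
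\]
\end{thm}

The smallness of $\eps$ enters only through the following result on the infinite tree \cite{Klein}, on which \cite{AS} also builds.

\begin{klein}
Assume \emph{\textbf{(POT)}} and let $0<\lambda_1<2\sqrt q$. If $|\eps|$ is small enough, the spectrum of $\cH$ in $[-\lambda_1,\lambda_1]$ is $\prob$-almost surely purely AC.
\end{klein}

We shall derive both theorems from a statement that holds at any disorder.

\begin{thm}\label{t:3}
Suppose that the spectrum of $\cH$ in an open set $I_1$ is $\prob$-almost surely purely AC, and let $I\subset I_1$ be compact. Then $\cP$-almost surely, for every observable $(K_N)$,
\[
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\frac1N\sum_{\lambda_j\in I}\big|\langle\psi_j,K_N\psi_j\rangle-\langle K_N\rangle_{\lambda_j+i\eta}\big|=0,
\quad\text{where}\quad
\langle K_N\rangle_\gamma=\frac{\Tr(K_N\Im g_N^\gamma)}{\Tr(\Im g_N^\gamma)} .
\]
\end{thm}

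\subsection{Consequences}
Take deterministic sets $\Lambda_N\subset V_N$ with $|\Lambda_N|/N\to\alpha$. By Theorem~\ref{t:1}, all but $o(N)$ of the eigenfunctions with $|\lambda_j|<\lambda_0$ have mass $\alpha+o(1)$ on $\Lambda_N$. Theorem~\ref{t:3} also covers observables chosen after the potential is known, as in \cite[Remark~1.3]{AS}.

Together with Lemma~\ref{l:average}, Theorem~\ref{t:3} extends the first two theorems to any compact subset of an open set of purely AC spectrum. The moment condition \textbf{(Green)}, required for such an extension in \cite[Remark~1.4]{AS}, is therefore unnecessary.

\begin{rem}
In \cite{AS} it is also assumed that $\nu$ is H\"older continuous, that there is a spectral gap at $-1$, and, in Theorem~\ref{t:2}, that the $\psi_j$ are real. We do not need these assumptions. On the other hand, we do not treat the irregular graphs covered by \cite{AS2}.
\end{rem}

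\begin{rem}
The inner limit in Theorem~\ref{t:2} is written $\lim_N$ in \cite{AS}. It must be read as an upper limit, since it need not exist at fixed $\eta$: take $\eps=0$ and let $K_N$ alternate between $0$ and $\cA_{G_N}$.
\end{rem}

\section{Proof of the main results}

Each directed edge $e$ of the tree points to a branch, which carries one decaying solution $u_e$ of the eigenvalue equation at energy $\gamma$. Let $k_e$ be the expected value of the observable in the state $u_e$. For small $\eta$, the number $k_e$ is nearly a weighted mean of its values on the $q$ edges that follow $e$. On a finite expander, this forces $k$ to be nearly constant (Proposition~\ref{p:key}). A matrix inequality (Proposition~\ref{p:variance}) turns this into quantum ergodicity. We start with two routine preliminaries.

By linearity, we may assume that $K=K_N$ is Hermitian with entries bounded by $1/|B_R|$. For each $x\in V_N$, fix a covering map $\pi_x:\T\to G_N$ with $\pi_xo=x$, and pull back the potential and the observable:
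\[
\omega^x=\omega_N\circ\pi_x\in\Omega,\qquad K^x(v,w)=K(\pi_xv,\pi_xw)\,\mathbf 1_{d(v,w)\le R}.
\]
Both $K$ and $K^x$ are Hermitian operators of norm at most $1$. We write $\Av=\frac1N\sum_{x\in V_N}$. A function on $\Omega$, such as $\cG^\gamma(v,w)$, is regarded as a function of $x$ by evaluating it at $\omega^x$. We often abbreviate $\cG=\cG^\gamma$ and $g=g_N^\gamma$. Both resolvents have symmetric kernels, and
\[
\Im \cG=\eta\,\cG^*\cG,\qquad \Im g=\eta\,g^*g .
\]

\begin{prp}\label{p:local}
(i) Let $\alpha_N:V_N\to\C$ be deterministic and bounded by $1$. Then $\cP$-almost surely, for all continuous $F:\Omega\to\C$,
\[
\lim_{N\to\infty}\Av\big[\alpha_N(x)\big(F(\omega^x)-\expect F\big)\big]=0 .
\]

(ii) For every $(\omega_N)$, every $\gamma$ and every $v\in\T$,
\[
\lim_{N\to\infty}\Av\big|\langle g\delta_x,Kg\delta_{\pi_xv}\rangle-\langle\cG\delta_o,K^x\cG\delta_v\rangle\big|=0 .
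\]
The same holds with $K$ and $K^x$ replaced by the identity operators.
\end{prp}

\begin{proof}
(i) The space $C(\Omega)$ has a countable dense set of functions depending on finitely many coordinates. So it suffices to treat one $F$, depending only on the coordinates in some $B_r$. If $\rho(x)>r$, then $F(\omega^x)$ has mean $\expect F$. By \textbf{(BST)}, the mean of our average tends to $0$. Changing one coordinate of $\omega_N$ changes the average by at most $2|B_r|\|F\|_\infty/N$. By the bounded differences inequality \cite{McD}, a deviation of any fixed size from the mean has probability exponentially small in $N$. The Borel--Cantelli lemma concludes.

(ii) Replace the two resolvents by $P(H_N)$ and $P(\cH)$, where $P$ is a polynomial. The two scalar products are then equal whenever $\rho(x)>d(o,v)+\deg P+R$, so \textbf{(BST)} gives the claim. Now approximate $t\mapsto(t-\gamma)^{-1}$ by polynomials, uniformly on $|t|\le q+1+|\eps|A$.
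\end{proof}

We next recall the recursive structure of $\cG$. For a directed edge $e=vw$ of $\T$, let $\T_e$ be the component of $w$ after the edge is deleted, and $\cH_e$ the restriction of $\cH$ to $\T_e$. Define
\[
u_e=-(\cH_e-\gamma)^{-1}\delta_w,\qquad \zeta_e=u_e(w),\qquad p_e=\eta\|u_e\|^2=-\Im\zeta_e>0,
\]
and extend $u_e$ by zero outside $\T_e$. If $\phi\in\ell^2(\T)$ satisfies $(\cH-\gamma)\phi=0$ on $\T_{vw}$, then its restriction to $\T_{vw}$ solves $(\cH_{vw}-\gamma)\phi=-\phi(v)\delta_w$. Hence
\begin{equation}\label{e:branch}
\phi=\phi(v)\,u_{vw}\quad\text{on }\T_{vw}.
\end{equation}
In particular, with $w'$ running over the neighbors of $v$,
\begin{equation}\label{e:rec}
\cG\delta_v=\cG(v,v)\Big(\delta_v+\sum_{w'}u_{vw'}\Big),\qquad
u_{wv}=\zeta_{wv}\Big(\delta_v+\sum_{w'\ne w}u_{vw'}\Big).
\end{equation}
The summands have disjoint supports, so taking norms gives
\begin{equation}\label{e:norm}
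\Im\cG(v,v)=|\cG(v,v)|^2\Big(\eta+\sum_{w'}p_{vw'}\Big),\qquad
p_{wv}=|\zeta_{wv}|^2\Big(\eta+\sum_{w'\ne w}p_{vw'}\Big).
\end{equation}

From now on, $I$ and $I_1$ are as in Theorem~\ref{t:3}. Let $\mu$ be the expectation of the spectral measure of $\cH$ at $\delta_o$. Its Poisson integral is $\pi^{-1}\expect[\Im\cG^\gamma(o,o)]$. By the AC hypothesis and Fubini's theorem, $\mu$ is absolutely continuous on $I_1$, with density $\pi^{-1}\expect[\Im\cG^{\lambda+i0}(o,o)]$.

\begin{prp}\label{p:boundary}
For Lebesgue-almost every $\lambda\in I_1$, the variable $\Im\cG^{\lambda+i\eta}(o,o)$ converges in $L^1(\prob)$ as $\eta\downarrow0$. Moreover, either its limit is almost surely zero, or all the variables
\begin{equation}\label{e:list}
\cG(v,w),\qquad u_e(v),\qquad p_e,\qquad 1/\cG(v,v),\qquad 1/p_e
\end{equation}
have finite limits almost surely.
\end{prp}

\begin{proof}
A holomorphic map of the upper half-plane to itself has finite boundary values almost everywhere. This applies to $-1/\cG(v,v)$ and $1/\zeta_e$ and, by polarization, gives boundary values for $\cG(v,w)$ and $u_e(v)$. By Fubini's theorem, for almost every $\lambda$ all these limits exist almost surely. At almost every $\lambda\in I_1$, the Poisson integral of $\mu$ tends to its density, that is, $\expect[\Im\cG^{\lambda+i\eta}(o,o)]\to\expect[\Im\cG^{\lambda+i0}(o,o)]<\infty$. Scheff\'e's lemma gives convergence in $L^1(\prob)$.

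Let $\theta$ be the probability that $p_e$ tends to $0$; it does not depend on $e$. The limit of $\zeta_{wv}$ is finite and nonzero. So by \eqref{e:norm}, $p_{wv}$ tends to $0$ exactly when the $q$ independent variables $p_{vw'}$, $w'\ne w$, all do. Thus $\theta=\theta^q$, and $\theta\in\{0,1\}$. If $\theta=1$, then $\Im\cG(o,o)\to0$ by \eqref{e:norm}. If $\theta=0$, then $1/p_e$ has a finite limit.
\end{proof}

We come to the main step. Fix $(\omega_N)$ for which Proposition~\ref{p:local}\,(i) holds with $\alpha_N=1$. This event has full probability and does not depend on $K$. For $x\in V_N$ and a directed edge $e$ of $\T$, put
\[
k_e=\frac{\langle u_e,K^xu_e\rangle}{\|u_e\|^2}\in[-1,1].
\]
By uniqueness of the universal cover, $k_e$ depends on $(x,e)$ only through the directed edge $\pi_xe$. So $k$ is also a function on the directed edges of $G_N$. Let $m=m(N,\gamma)\in[-1,1]$ be its mean over these edges, and set
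\[
X_v=\eta\,\langle\cG\delta_o,(K^x-m)\cG\delta_v\rangle\qquad(v\in\T).
\]
Since $\|K^x-m\|\le2$, we have
\begin{equation}\label{e:dom}
|X_v|\le Y_v:=\Im\cG(o,o)+\Im\cG(v,v),\qquad \lim_{N\to\infty}\Av Y_v=2\expect[\Im\cG(o,o)].
\end{equation}
We write $\Lim$ for $\limsup_{\eta\downarrow0}\limsup_{N\to\infty}$.

\begin{prp}\label{p:key}
For almost every $\lambda\in I_1$ and every $v\in\T$, we have $\Lim\Av|X_v|=0$.
\end{prp}

\begin{proof}
Take $\lambda$ as in Proposition~\ref{p:boundary}. If $\Im\cG(o,o)\to0$ in $L^1(\prob)$, the claim follows from \eqref{e:dom}. So assume the second alternative.

Let $Z$ be a function of $x\in V_N$ which may depend on $N$ and $\eta$. Call $Z$ \emph{tight} if $\Lim\Av\mathbf 1_{|Z|\ge M}\to0$ as $M\to\infty$. Write $Z\approx Z'$ if $\Lim\Av\mathbf 1_{|Z-Z'|\ge\delta}=0$ for all $\delta>0$. These are boundedness and convergence in probability for a uniformly chosen vertex, and they obey the usual rules. Sums and products of tight functions are tight. If $Z$ is tight and $Z'\approx0$ (for instance $Z'=\eta$), then $ZZ'\approx0$. For uniformly bounded $Z$, the relation $Z\approx0$ is equivalent to $\Lim\Av|Z|=0$.

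Each variable $Z$ in \eqref{e:list} is tight. Indeed, for $\eta>0$ it is continuous on $\Omega$, because the resolvents are strongly continuous in $\omega$. The empirical law of $\omega^x$ converges weakly to $\prob$, so $\limsup_N\Av\mathbf 1_{|Z|\ge M}\le\prob(|Z|\ge M)$. Finally, $Z$ has an almost surely finite limit as $\eta\downarrow0$.

\smallskip
\emph{Step 1: different branches do not interact.}
Fix $r\ge0$ and let $\partial B_r$ be the set of directed edges leaving $B_r$. Let $\phi,\phi'$ be linear combinations, with tight coefficients, of the vectors $\delta_w$ ($w\in B_r$) and $u_e$ ($e\in\partial B_r$). Denote the coefficients of $u_e$ by $b_e$ and $b'_e$. Then for any function $t$ of $x$ with values in $[-1,1]$,
\begin{equation}\label{e:split}
\eta\,\langle\phi,(K^x-t)\phi'\rangle\approx\sum_{e\in\partial B_r}\overline{b_e}\,b'_e\,p_e\,(k_e-t).
\end{equation}
To see this, expand the left side. The terms pairing $u_e$ with itself give the right side. Since $K^x$ has range $R$, and a path between different branches meets $B_r$, all other terms involve only values of the vectors in $B_{r+R}$. Their sum is therefore $\eta$ times a tight function.

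\smallskip
\emph{Step 2: $k$ is nearly constant around a vertex.}
In this step, $w$ and $w'$ are neighbors of $o$. By \eqref{e:rec}, the vector $\phi=\delta_o+\sum_{w'\ne w}u_{ow'}$ is proportional to $u_{wo}$, so $\langle\phi,(K^x-k_{wo})\phi\rangle=0$. Thus \eqref{e:split} with $r=0$ gives, for each $w$, the mean value property
\begin{equation}\label{e:mean}
\sum_{w':\,w'\ne w}p_{ow'}\,(k_{ow'}-k_{wo})\approx0 .
\end{equation}
Put $t_{ww'}=|\cG(o,o)|^2p_{ow}p_{ow'}$, and give the edge $ow$ the weight
\begin{equation}\label{e:J}
J_{ow}:=\frac{|\cG(o,w)|^2\,p_{ow}\,p_{wo}}{|\zeta_{ow}\zeta_{wo}|^2}
=|\cG(o,o)|^2p_{ow}\Big(\eta+\sum_{w':\,w'\ne w}p_{ow'}\Big)\approx\sum_{w':\,w'\ne w}t_{ww'} .
\end{equation}
The equality uses $\cG(o,w)=\cG(o,o)\zeta_{ow}$ and \eqref{e:norm}. The first expression shows that $J$ defines a function on the directed edges of $G_N$ which is unchanged when an edge is reversed. The second expression and \eqref{e:norm} show that $0\le J_{ow}\le(\Im\cG(o,o))^2/|\cG(o,o)|^2\le1$.

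We now use the identity $(a-b)^2=a^2-b^2-2b(a-b)$ with \eqref{e:mean}, and then the symmetry $t_{ww'}=t_{w'w}$ with \eqref{e:J}. Summing over ordered pairs $w\neq w'$, we get
\begin{equation}\label{e:squares}
\begin{split}
Q:=\sum_{w\ne w'}t_{ww'}(k_{ow'}-k_{wo})^2
&\approx\sum_{w\ne w'}t_{ww'}(k_{ow'}^2-k_{wo}^2)\\
&\approx\sum_{w}J_{ow}(k_{ow}^2-k_{wo}^2)=:\Theta .
\end{split}
\end{equation}
On the finite graph, $\Theta(x)=\sum_{y\sim x}J_{xy}(k_{xy}^2-k_{yx}^2)$. Each edge makes opposite contributions at its two endpoints, so $\Av\Theta=0$. Also $|\Theta|\le q+1$, and the negative part satisfies $\Theta_-\le|\Theta-Q|\approx0$ because $Q\ge0$. Therefore $\Lim\Av|\Theta|=2\Lim\Av\Theta_-=0$, and so $Q\approx0$.

Since $1/t_{ww'}$ is tight, it follows that $k_{ow'}\approx k_{wo}$ whenever $w\ne w'$. As $o$ has at least three neighbors, any two outgoing edges can be compared with a common incoming edge. Hence, for every $w\sim o$,
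\begin{equation}\label{e:locconst}
k_{ow}\approx k_{wo}\approx f(x),\qquad\text{where}\quad f(x)=\frac1{q+1}\sum_{y\sim x}k_{xy}.
\end{equation}

\smallskip
\emph{Step 3: $k$ is nearly constant on the graph.}
We have $\Av f=m$, so \textbf{(EXP)} gives the Poincar\'e inequality
\[
\Av|f-m|^2\le\frac1{2\beta(q+1)}\Av\sum_{y\sim x}|f(x)-f(y)|^2 .
\]
Since $|f(x)-f(y)|\le|f(x)-k_{xy}|+|k_{xy}-f(y)|$, relation \eqref{e:locconst} shows that $\Lim$ of the right side is $0$. Using \eqref{e:locconst} again, we obtain $\Lim\Av\sum_{y\sim x}|k_{xy}-m|=0$. For a fixed directed edge $e$ of $\T$, the fibers of $x\mapsto\pi_xe$ have bounded size, because $\pi_xe$ lies at bounded distance from $x$. Hence $k_e\approx m$ for every $e$.

\smallskip
\emph{Step 4: conclusion.}
Choose $r$ with $v\in B_r$. By \eqref{e:branch}, the vectors $\cG\delta_o$ and $\cG\delta_v$ have the form required in Step 1, with entries of $\cG$ as coefficients. So \eqref{e:split} with $t=m$, together with Step 3, gives $X_v\approx0$. For any $M>0$, \eqref{e:dom} implies $|X_v|\le\min(|X_v|,M)+(Y_v-M)_+$. Therefore
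\[
\Lim\Av|X_v|\le\limsup_{\eta\downarrow0}\expect[(Y_v-M)_+].
\]
Since $Y_v$ converges in $L^1(\prob)$, the right side tends to $0$ as $M\to\infty$.
\end{proof}

To pass to eigenfunctions, fix a continuous $\chi:\R\to[0,1]$ with compact support in $I_1$, equal to $1$ on a neighborhood of $I$. For given $\eta$, write $c=c(\lambda)=\langle K\rangle_{\lambda+i\eta}\in[-1,1]$ and
\[
\Delta_N(\gamma)=\frac\eta N\Tr\big[(K-c)\,g^*(K-c)\,g\big].
\]
The next inequality holds for any Hermitian matrices $H_N$ and $K$ with $\|K\|\le1$.

\begin{prp}\label{p:variance}
Let $d_j=|\langle\psi_j,K\psi_j\rangle-c(\lambda_j)|$. If $\chi=1$ on the $\eta$-neighborhood of $I$, then
\[
\frac1N\sum_{\lambda_j\in I}d_j^3\le16\int\chi(\lambda)\Delta_N(\lambda+i\eta)\,\dd\lambda+16\pi s(\eta),
\]
where $s(\eta)$ depends only on $\chi$ and $\eta$, and tends to $0$ as $\eta\downarrow0$.
\end{prp}

\begin{proof}
Let $K_{jl}=\langle\psi_j,K\psi_l\rangle$ and $h_j(\lambda)=\sqrt{\eta/\pi}\,(\lambda_j-\lambda-i\eta)^{-1}$. Computing the trace in the eigenbasis gives
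\begin{equation}\label{e:expand}
\frac{\Delta_N}\pi=\frac1N\sum_j|h_j|^2\,|K_{jj}-c|^2+\frac1N\sum_{j\ne l}|K_{jl}|^2\Re(\overline{h_j}h_l).
\end{equation}
The $h_j$ are unit vectors in $L^2(\R)$, and by residues
\[
\Re\int\overline{h_j}h_l\,\dd\lambda=\frac{4\eta^2}{(\lambda_j-\lambda_l)^2+4\eta^2}\ge0 .
\]
Moreover,
\[
\|(\chi-\chi(\lambda_l))h_l\|_{L^2}\le s(\eta):=\sup_{t\in\R}\Big(\int\frac{|\chi(t+\eta\xi)-\chi(t)|^2}{\pi(1+\xi^2)}\,\dd\xi\Big)^{1/2},
\]
and $s(\eta)\to0$ by uniform continuity. By Cauchy--Schwarz, $\Re\int\chi\overline{h_j}h_l\,\dd\lambda\ge-s(\eta)$. As $\sum_{j,l}|K_{jl}|^2\le N$, integrating \eqref{e:expand} against $\chi$ yields
\begin{equation}\label{e:diag}
\frac1N\sum_j\int\chi\,|h_j|^2\,|K_{jj}-c|^2\,\dd\lambda\le\frac1\pi\int\chi\,\Delta_N\,\dd\lambda+s(\eta).
\end{equation}

Put $P_j=|h_j|^2$, so that $c=\sum_jP_jK_{jj}/\sum_jP_j$ and $|P_j'|\le P_j/\eta$. Then
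\[
|c'|=\frac{|\sum_jP_j'\,(K_{jj}-c)|}{\sum_jP_j}\le\frac2\eta .
\]
Let $\lambda_j\in I$, and note that $d_j\le2$. On the interval $|\lambda-\lambda_j|\le\eta d_j/4$, we thus have $|K_{jj}-c|\ge d_j/2$, $P_j\ge1/(2\pi\eta)$ and $\chi=1$. So the $j$-th integral in \eqref{e:diag} is at least $d_j^3/(16\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
The definition of $c$ says that $\Tr[(K-c)g^*g]=0$. We may therefore replace the second factor $K-c$ in $\Delta_N$ by $K-m$:
\[
\Delta_N(\gamma)=\Av\sum_{y:\,d(x,y)\le R}(K-c)(y,x)\;\eta\,\langle g\delta_x,(K-m)g\delta_y\rangle .
\]
Each such $y$ equals $\pi_xv$ for some $v\in B_R$. By Proposition~\ref{p:local}\,(ii) and \eqref{e:dom},
\[
D_\eta(\lambda):=\limsup_{N\to\infty}|\Delta_N(\gamma)|\le2\sum_{v\in B_R}\limsup_{N\to\infty}\Av|X_v|\le4|B_R|\expect[\Im\cG^{\gamma}(o,o)].
\]
Proposition~\ref{p:key} shows that $D_\eta\to0$ almost everywhere on $I_1$ as $\eta\downarrow0$. The last bound is a multiple of the Poisson integral of $\mu$. It converges in $L^1(\supp\chi)$, because $\mu$ is absolutely continuous on $I_1$. So $D_\eta$ is uniformly integrable on $\supp\chi$ as $\eta\downarrow0$, and $\int\chi D_\eta\,\dd\lambda\to0$.

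At fixed $\eta$ we have $|\Delta_N|\le4/\eta$, so Fatou's lemma gives $\limsup_N\int\chi\Delta_N\,\dd\lambda\le\int\chi D_\eta\,\dd\lambda$. Proposition~\ref{p:variance} now yields $\Lim\frac1N\sum_{\lambda_j\in I}d_j^3=0$. The theorem follows by H\"older's inequality.
\end{proof}

It remains to identify the average when the observable does not depend on the potential.

\begin{lem}\label{l:average}
If $(K_N)$ does not depend on $(\omega_N)$, then $\cP$-almost surely, for every $\eta>0$,
\[
\lim_{N\to\infty}\ \sup_{\lambda\in I}\big|\langle K_N\rangle_{\lambda+i\eta}-\langle K_N\rangle_\lambda^\eta\big|=0 .
\]
\end{lem}

\begin{proof}
Work on the event where Proposition~\ref{p:local}\,(i) holds for $\alpha_N=1$ and for the finitely many weights $\alpha_N(x)=K^x(o,v)$, $v\in B_R$. For every $\gamma$, as $N\to\infty$,
\begin{align*}
\frac1N\Tr(K\Im g)&=\sum_{v\in B_R}\Av\big[K^x(o,v)\Im\cG(o,v)\big]+o(1)\\
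&=\sum_{v\in B_R}\Av\big[K^x(o,v)\big]\expect[\Im\cG(o,v)]+o(1)\\
&=\frac1N\sum_{x,y\in V_N}K(x,y)\expect[\Im\cG(\tilde x,\tilde y)]+o(1).
\end{align*}
The first line uses \textbf{(BST)} and Proposition~\ref{p:local}\,(ii) for the identity operators. The second uses Proposition~\ref{p:local}\,(i), and the third uses \textbf{(BST)}. In the same way, $\frac1N\Tr\Im g\to\expect[\Im\cG(o,o)]$, which is a positive continuous function of $\lambda$. At fixed $\eta$, all these expressions are Lipschitz in $\lambda$ uniformly in $N$, so the errors tend to $0$ uniformly on $I$. Taking the quotient proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:1} and~\ref{t:2}]
Choose $\lambda_1\in(\lambda_0,2\sqrt q)$. For small $|\eps|$, Klein's theorem allows us to apply Theorem~\ref{t:3} with $I_1=(-\lambda_1,\lambda_1)$ and $I=[-\lambda_0,\lambda_0]$. With Lemma~\ref{l:average}, this proves Theorem~\ref{t:2}. If $K_N$ is multiplication by $a_N$, then $\langle K_N\rangle_\lambda^\eta=\frac1N\sum_xa_N(x)$ does not depend on $\eta$, and we obtain Theorem~\ref{t:1}.
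\end{proof}

\end{document}
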